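\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\X}{\mathcal X}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\epsilon}
\newcommand{\an}{\pi_{\#}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]

\title{The classical Yang--Baxter equation and Hawkins's conditions:
a short proof for arbitrary actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
Boucetta attached a flat, torsion-free contravariant connection to an action
of a Lie algebra and a solution of the classical Yang--Baxter equation, and
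proved that its metacurvature is zero when the action is locally free. We give
a short proof of this theorem. The generalized Poisson bracket of the
connection can be written explicitly, and one identity for it gives the
Poisson property, the flatness and the vanishing of the metacurvature together.
Local freeness is not needed, and we correct an example which had suggested
that it was.

\section{Introduction and main results}

According to Hawkins \cite{H}, a noncommutative deformation of the differential
forms on a manifold $P$ determines a Poisson tensor $\pi$ and a torsion-free
contravariant connection $\D$, and these must satisfy:
\begin{enumerate}
\item[$(H_1)$] the curvature of $\D$ is zero;
\item[$(H_2)$] a further tensor, the metacurvature of $\D$, is zero.
\end{enumerate}
For a deformation of a Riemannian manifold into a real spectral triple, $\D$
has to be the metric contravariant connection of \cite{B1}, and there is a
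third condition:
\begin{enumerate}
\item[$(H_3)$] $d(i_\pi\e)=0$, where $\e$ is the Riemannian volume form.
\end{enumerate}
Boucetta \cite{B2} obtained many solutions of these conditions from the
classical Yang--Baxter equation. The purpose of this note is to prove his
result more simply, and with one hypothesis fewer. We first describe his
construction.

Let $\G$ be a real Lie algebra and $r\in\wedge^2\G$. With the convention
$u\wedge v=u\otimes v-v\otimes u$, write
\begin{equation}\label{r}
r=\sum_i u_i\otimes v_i=-\sum_i v_i\otimes u_i .
\end{equation}
We also regard $r$ as the map $\G^*\to\G$, $r(\xi)=\sum_i\xi(u_i)v_i$. We take
the number of terms in (\ref{r}) to be minimal. Each of the families $(u_i)$,
$(v_i)$ is then linearly independent, so the two expressions in (\ref{r}) show
that \emph{both are bases of $\im r$}.

The classical Yang--Baxter equation is $[r,r]=0$, where
\[
[r,r](\xi,\eta,\zeta)=\xi([r(\eta),r(\zeta)])+\eta([r(\zeta),r(\xi)])
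+\zeta([r(\xi),r(\eta)]).
\]
Writing the three terms as tensors by means of (\ref{r}), in the same order,
the equation becomes
\begin{equation}\tag{Y-B}\label{YB}
\sum_{i,j}\Big([u_i,u_j]\otimes v_i\otimes v_j
+u_i\otimes[v_i,u_j]\otimes v_j
+u_i\otimes u_j\otimes[v_i,v_j]\Big)=0 .
\end{equation}
Reducing the last factor modulo $\im r$ gives $[v_i,v_j]\in\im r$. Thus the
image of a solution is a subalgebra, as is well known.

Let $\Ga:\G\to\X(P)$ be an action of $\G$ on $P$, that is, a Lie algebra
homomorphism into the vector fields. Put $U_i=\Ga(u_i)$ and $V_i=\Ga(v_i)$. The
bivector field $\pi=\Ga(r)$ and Boucetta's operator $\D^\Ga$
(formula (3) of \cite{B2}) are given on 1-forms by
\begin{equation}\label{D}
\pi(\al,\be)=\sum_i\al(U_i)\,\be(V_i),\qquad
\D^\Ga_\al\be=\sum_i\al(U_i)\,L_{V_i}\be .
\end{equation}

In both theorems below, $\Ga$ is an arbitrary action of $\G$ on $P$ and $r$ is
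a solution of (\ref{YB}).

\begin{theorem}\label{T1}
Suppose that the Lie algebra $\im r$ is unimodular. If a volume form $\e$ is
invariant under $\Ga(\im r)$, then $d(i_{\Ga(r)}\e)=0$.
\end{theorem}

\begin{theorem}\label{T2}
\begin{enumerate}
\item[i)] $\Ga(r)$ is a Poisson tensor, and $\D^\Ga$ is a torsion-free, flat
contravariant connection for it, determined by $r$ and $\Ga$ alone.
\item[ii)] If $\Ga(\im r)$ consists of Killing fields of a Riemannian or
pseudo-Riemannian metric, then $\D^\Ga$ is the metric contravariant connection
of this metric and $\Ga(r)$.
\item[iii)] The metacurvature of $\D^\Ga$ is zero.
\end{enumerate}
\end{theorem}

These are Theorems 1.1 and 1.2 of \cite{B2}, except that there iii) assumes
that $\im r$ acts locally freely. A freeness assumption is also kept in the
later account \cite{BS}.

In \cite{B2}, flatness is proved by expanding the curvature in a symplectic
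basis of $\im r$ and cancelling the coefficients by four families of relations
between structure constants. The metacurvature needs a second argument, in
which local parallel 1-forms are found by integrating a system of partial
differential equations in Darboux coordinates. We replace both arguments by
one observation: Hawkins's bracket for $\D^\Ga$ is
\begin{equation}\label{br}
\{\si,\rho\}=\sum_i L_{U_i}\si\wedge L_{V_i}\rho,
\qquad \si,\rho\in\Om^*(P).
\end{equation}
Its Jacobi identity expands into six terms, which pair off into the three
commutators of (\ref{YB}).

The ingredients have earlier sources. For functions, this computation is the
classical reason why solutions of (\ref{YB}) give Poisson brackets \cite{D1}.
The reading of torsion, curvature and metacurvature as identities for a bracket
of forms is taken from Hawkins \cite{H}; see also Chu and Ho \cite{CH} and
Beggs and Majid \cite{BM1}. The last paper also obtains flatness for the
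canonical preconnection of a triangular Poisson--Lie group. Closest to our
argument is \cite[\S3.1]{BM2}, where Beggs and Majid twist the product of forms
by a cochain. The first-order term of their product has the form (\ref{br}),
and they derive from it the connection (\ref{D}) and its compatibility with
$d$. Together with Drinfeld's theorem that $r$ can be quantized by a twist
\cite{D2}, this makes iii) natural to expect. Our proof uses no quantization.
Theorem \ref{T1} already has a short proof in \cite{B2}; we include a variant
of it for completeness.

\medskip
We note two consequences.
\begin{enumerate}
\item Every action of $\G$ and every solution of (\ref{YB}) satisfy $(H_1)$ and
$(H_2)$. This includes the case $\dim\im r>\dim P$, in which the action of
$\im r$ is nowhere locally free.
\item If $\im r$ is unimodular and acts by Killing fields on an oriented
pseudo-Riemannian manifold, then $(H_1)$, $(H_2)$ and $(H_3)$ all hold,
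whatever the isotropy. This applies, for instance, to Minkowski space and any
solution on the Poincar\'e algebra with unimodular image.
\end{enumerate}

\noindent{\bf Remark.} The last Remark in Section 1 of \cite{B2} proposes a
counterexample to iii) for an action that is not locally free. It takes
$[e_1,e_2]=e_1$, $r=e_1\wedge e_2$, and $\Ga(e_1)=\partial_x$,
$\Ga(e_2)=x\partial_x$ on $\mathbb R^2$, so that $\pi=0$ and
$\D^\Ga_\al\be=\al(\partial_x)\be(\partial_x)\,dx$.

The definitions in Section 2.1 show, independently of Theorem \ref{T2}, that
the metacurvature of this example is zero. Indeed, for $a,b\in\{x,y\}$ the form
$\{a,db\}=\D^\Ga_{da}db$ is $dx$ or $0$. Hence $\{da,db\}=d\{a,db\}=0$, and
each term of (\ref{M}) below vanishes on the coordinate differentials.

The discrepancy comes from formula (7) of \cite{B2}. For a parallel 1-form
$\ga$ one has $\{f,\ga\}=0$ and $\{\be,\ga\}=-\D_\be d\ga$
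\cite[proof of Theorem 2.4]{H}, so (\ref{M}) gives
\[
\M(\al,\be,\ga)=-\D_\al\D_\be\,d\ga+\D_{\D_\al\be}\,d\ga .
\]
The second term is left out in \cite{B2}. This is harmless in the locally free
case, where $\D d\ga=0$. In the example, however, $\ga=h(x,y)\,dy$, and the two
terms are $\mp\al(\partial_x)\be(\partial_x)\,d\ga$ and cancel.

\medskip
Section 2 recalls the definitions and proves the two theorems.

\medskip
\noindent{\bf Notations.} The letters $f,g$ stand for smooth functions,
$\al,\be,\ga$ for 1-forms, and $\si,\rho,\lambda$ for homogeneous forms;
$|\si|$ is the degree of $\si$. The anchor of $\pi$ is defined by
$\be(\an(\al))=\pi(\al,\be)$. The Koszul bracket is
$[\al,\be]_\pi=L_{\an(\al)}\be-L_{\an(\be)}\al-d(\pi(\al,\be))$; in particular
$[df,dg]_\pi=d(\pi(df,dg))$.

\section{Proof of Theorem 1.1 and Theorem 1.2}

\subsection{Preliminaries}

A contravariant connection \cite{V,F} on a Poisson manifold $(P,\pi)$ is an
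$\mathbb R$-bilinear operation $(\al,\be)\mapsto\D_\al\be$ on 1-forms which is
$C^\infty(P)$-linear in $\al$ and obeys
$\D_\al(f\be)=f\D_\al\be+\an(\al)(f)\,\be$. Its torsion and curvature are
\[
T(\al,\be)=\D_\al\be-\D_\be\al-[\al,\be]_\pi,\qquad
K(\al,\be)=\D_\al\D_\be-\D_\be\D_\al-\D_{[\al,\be]_\pi}.
\]
Both are tensors, so they vanish as soon as they vanish for exact $\al,\be$.
Given a metric, the metric contravariant connection is the unique torsion-free
one with
\begin{equation}\label{met}
\an(\al)\langle\be,\ga\rangle
=\langle\D_\al\be,\ga\rangle+\langle\be,\D_\al\ga\rangle .
\end{equation}

Let $\D$ be torsion-free and flat. Its generalized Poisson bracket
\cite[\S2]{H} is the $\mathbb R$-bilinear bracket of degree $0$ on $\Om^*(P)$
with the following properties:
\begin{enumerate}
\item[(a)] $\{\si,\rho\}=-(-1)^{|\si||\rho|}\{\rho,\si\}$;
\item[(b)] $\{\si,\rho\wedge\lambda\}=\{\si,\rho\}\wedge\lambda
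+(-1)^{|\si||\rho|}\rho\wedge\{\si,\lambda\}$;
\item[(c)] $d\{\si,\rho\}=\{d\si,\rho\}+(-1)^{|\si|}\{\si,d\rho\}$;
\item[(d)] $\{f,g\}=\pi(df,dg)$ and $\{f,\al\}=\D_{df}\al$.
\end{enumerate}
Only one bracket can have these properties. By (a) and (b) it is a graded
derivation in each argument, hence local and determined by its values on
functions and exact 1-forms. These values are fixed by (d) and by
$\{df,dg\}=d\{f,dg\}$, which is a case of (c).

The metacurvature of $\D$ is the tensor $\M$ defined \cite[Theorem 2.2]{H} by
\begin{equation}\label{M}
\M(df,\al,\be)=\{f,\{\al,\be\}\}-\{\{f,\al\},\be\}-\{\al,\{f,\be\}\}.
\end{equation}
(In \cite{H,B2} the last bracket is written $\{\{f,\be\},\al\}$, which is the
same by (a).)

\subsection{Proof of Theorem 1.1}

We contract (\ref{YB}) with the inverse of $r$, a known device (compare
\cite[\S2.2]{B2} and \cite[\S5]{BW}). Define a bilinear form $\om$ on $\im r$
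by $\om(u_i,v_j)=\delta_{ij}$. For any vector $w$ and any endomorphism $A$ of
$\im r$,
\[
w=\sum_i\om(u_i,w)\,v_i,\qquad
\tr A=\sum_i\om(Au_i,v_i)=\sum_i\om(u_i,Av_i).
\]
Applying $x\otimes y\otimes z\mapsto\om(x,y)z$ to (\ref{YB}) therefore gives
\[
\sum_j[u_j,v_j]=2\sum_j\tr\big(\ad_{u_j}|_{\im r}\big)\,v_j ,
\]
which is zero by unimodularity. Next, $d\,i_{U_j}\e=L_{U_j}\e=0$ and
$L_{V_j}\e=0$, so Cartan's formulas give
$d\,i_{V_j}i_{U_j}\e=L_{V_j}i_{U_j}\e=-i_{[U_j,V_j]}\e$. Since
$\Ga(r)=\frac12\sum_jU_j\wedge V_j$, summing over $j$ yields
$d(i_{\Ga(r)}\e)=0$. \hfill$\Box$

\subsection{Proof of Theorem 1.2}

For $u\in\G$ and $\si\in\Om^*(P)$, abbreviate $L_{\Ga(u)}\si$ to $u\si$. Each
$u$ acts as a derivation of degree $0$ commuting with $d$, and
$uv\si-vu\si=[u,v]\si$. We \emph{define} a bracket by (\ref{br}), that is,
\[
\{\si,\rho\}=\sum_i u_i\si\wedge v_i\rho .
\]

\begin{proposition}\label{P}
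This bracket satisfies {\rm(a)--(d)} with $\pi=\Ga(r)$ and $\D=\D^\Ga$.
Moreover, for every function $f$ and all forms $\si,\rho$,
\begin{equation}\label{J}
\{f,\{\si,\rho\}\}-\{\{f,\si\},\rho\}-\{\si,\{f,\rho\}\}=0 .
\end{equation}
\end{proposition}

\noindent{\bf Proof.} Property (a) follows from (\ref{r}). Property (b) holds
because $v_i$ is a derivation and $|u_i\si|=|\si|$. Property (c) holds because
$u_i$ and $v_i$ commute with $d$. Property (d) is (\ref{D}), since
$u_if=df(U_i)$.

For (\ref{J}), the Leibniz rule gives, with summation over $i$ and $j$,
\begin{align*}
\{f,\{\si,\rho\}\}&=(u_if)\;v_iu_j\si\wedge v_j\rho
                  \;+\;(u_if)\;u_j\si\wedge v_iv_j\rho,\\
\{\{f,\si\},\rho\}&=(u_ju_if)\;v_i\si\wedge v_j\rho
                  \;+\;(u_if)\;u_jv_i\si\wedge v_j\rho,\\
\{\si,\{f,\rho\}\}&=(v_ju_if)\;u_j\si\wedge v_i\rho
                  \;+\;(u_if)\;u_j\si\wedge v_jv_i\rho .
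\end{align*}
In the first term of the last line, exchange $u_j$ and $v_j$ using (\ref{r}),
and then exchange the names $i$ and $j$. That term becomes
$-(u_iu_jf)\,v_i\si\wedge v_j\rho$. The left side of (\ref{J}) is therefore
\[
([u_i,u_j]f)\;v_i\si\wedge v_j\rho
\;+\;(u_if)\;[v_i,u_j]\si\wedge v_j\rho
\;+\;(u_if)\;u_j\si\wedge[v_i,v_j]\rho .
\]
This is the image of the left side of (\ref{YB}) under the linear map
$x\otimes y\otimes z\mapsto(xf)\,y\si\wedge z\rho$, so it is zero.
\hfill$\Box$

\medskip
The theorem now follows by reading (\ref{J}) in degrees $0$, $1$ and $2$.

\medskip
i) The summands in (\ref{D}) are bilinear in $(u_i,v_i)$, so $\pi$ and
$\D^\Ga$ depend only on $\Ga$ and the tensor $r$. When $\si$ and $\rho$ are
functions, (\ref{J}) says that $\pi$ is Poisson. The operator $\D^\Ga$ is
$C^\infty(P)$-linear in $\al$, and it obeys the required product rule because
$\an(\al)=\sum_i\al(U_i)V_i$. So it is a contravariant connection. By (d) and
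(a),
\begin{align*}
T(df,dg)&=\{f,dg\}+\{df,g\}-d\{f,g\},\\
K(df,dg)\be&=\{f,\{g,\be\}\}-\{g,\{f,\be\}\}-\{\{f,g\},\be\}.
\end{align*}
The first expression is zero by (c), and the second by (\ref{J}) with $\si=g$,
$\rho=\be$.

\medskip
ii) As $v_i\in\im r$, the field $V_i$ is Killing, so
$V_i\langle\be,\ga\rangle=\langle L_{V_i}\be,\ga\rangle
+\langle\be,L_{V_i}\ga\rangle$. Multiplying by $\al(U_i)$ and summing gives
(\ref{met}). Since $\D^\Ga$ is torsion-free, it is the metric contravariant
connection.

\medskip
iii) Our bracket satisfies (a)--(d), so by uniqueness it is the generalized
Poisson bracket of $\D^\Ga$. Then (\ref{J}) with $\si=\al$, $\rho=\be$ says
that $\M(df,\al,\be)=0$. As $\M$ is a tensor, $\M=0$. \hfill$\Box$

\end{document}
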